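# A converse to the factorization method for inhomogeneous Liénard equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all first-order equations, polynomial in $u$ and $\dot u$, to which a polynomial Liénard equation with nonconstant analytic forcing can be reduced. The degrees and the time dependence of the reduced equation are unrestricted. Outside an explicit set of resonant equations, reductions exist in only two cases: factorization with a constant second factorizing function, and one family of exponentially forced Duffing-type oscillators. In the first case the factorization gives every reduction, except for quadratic equations whose forcing comes from a finite-gap potential. As an application, the sinusoidally driven van der Pol oscillator has no closed-form solution other than its elementary subharmonic.

## 1. Introduction

Driven nonlinear oscillators, from the triode circuit of van der Pol and van der Mark [1] to the Duffing oscillator, are modelled by inhomogeneous Liénard equations
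$$\ddot u+G(u)\dot u+F(u)=I(t). \tag{1}$$
Their exact solutions are usually found by reduction to first order. Cornejo-Pérez, Mancas, Rosu and Rico-Olvera [2] obtained such a reduction from the factorization method [3] by taking the second factorizing function to be a constant $a$. Their condition can be written
$$F'+aG+a^2=0, \tag{2}$$
and it turns (1) into
$$\Big[\frac d{dt}-a\Big]\big[\dot u+Q(u)\big]=I-F(0),\qquad Q=\int_0^u(G+a)\,du. \tag{3}$$
This leaves open what can be gained from nonconstant factorizing functions, or from first-order equations of higher degree in $\dot u$.

For unforced equations this is the problem of invariant algebraic curves, studied by Odani [4] and Demina [5], among others. For forced equations, the results known to us restrict either the equation or the reduction. Demina [6] classified the invariant surfaces of the forced Duffing and Duffing–van der Pol oscillators. Demina and Sinelshchikov [7] found first integrals under arbitrary forcing for a family with $\deg F=\deg G+1$, and excluded a second Darboux integral for the degrees $4$ and $3$. Conte [8] surveyed and extended the known first integrals of forced anharmonic oscillators. Recently, Demina and Nechitailo [9] characterized the invariants that are quadratic in $\dot u$ and have cofactor proportional to the damping.

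Our goal is to solve the problem for arbitrary degrees of $F$, $G$ and the reduction, and for every nonconstant analytic forcing, apart from the resonances specified below. We use Demina's method of Puiseux series at infinity [5,6]. The additional step is to follow the forcing through the power sums of these series. This produces incompatible equations for $I(t)$ after a fixed number of steps, whatever the degree of the reduction.

## 2. Factorizations and first-order reductions

Let $F,G\in\mathbb C[u]$ have degrees $n$ and $m$, where all constants are given degree $0$. We assume that (1) is nonlinear, so $m\ge1$ or $n\ge2$, and that $I$ is analytic and **nonconstant** near some point $t_0$.

Let $K$ be the field of convergent Puiseux series in $t-t_0$. It is algebraically closed and contains every function analytic at $t_0$. With $v=\dot u$, differentiation along (1) is
$$D=\partial_t+v\,\partial_u+(I-F-Gv)\,\partial_v .$$

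A *reduction* of (1) is an irreducible $P\in K[u,v]$, taken up to a factor in $K$, such that $DP=\lambda P$ for some $\lambda\in K[u,v]$. Thus $P(t,u,\dot u)=0$ is a first-order equation compatible with (1). A polynomial factorization $[d/dt-f_2(t,u)][\dot u-r(t,u)]=0$ is the case $P=v-r$, $\lambda=f_2$. The irreducible factors of any polynomial satisfying $DP=\lambda P$ are reductions, and so are those of any first integral rational in $u,v$.

When $n=2m+1$, let $f,g$ be the leading coefficients of $F,G$. Let $b_1,b_2$ be the roots of $(m+1)b^2+gb+f=0$, with $|b_2|\le|b_1|$, and put $\kappa=b_2/b_1$. We call (1) *exceptional* if $n=2m+1$, $\kappa$ is rational, and
$$0<\kappa<1,\qquad\text{or}\qquad m=1\ \text{ and }\ -1<\kappa<-\tfrac12 .$$
For each $m$, this concerns a single value of $n$ and countably many values of $g^2/f$.

**Theorem 1.** *A nonexceptional equation (1) has a reduction if and only if one of the following holds.*

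*(i) Condition (2) holds for some $a\in\mathbb C$. Then*
$$v+Q(u)-\Omega(t),\qquad \dot\Omega-a\Omega=I-F(0), \tag{4}$$
*are reductions. If $m\ge2$ there are no others. If $m=1$ there is at most one other, and it exists exactly for the finite-gap forcings described by (17) and (20).*

*(ii) After a translation of $u$, the equation is*
$$\ddot u+\tfrac{n+3}2\beta\dot u+\tfrac{n+1}2\beta^2u+fu^n=Ce^{-n\beta t},\qquad \beta fC\ne0. \tag{5}$$
*Its reductions are exactly*
$$\tfrac12(v+\beta u)^2+\tfrac f{n+1}u^{n+1}-Ce^{-n\beta t}u-ce^{-(n+1)\beta t},\qquad c\in\mathbb C. \tag{6}$$

The existence of (4) is known [2,7]. Equation (5) is a transform of the autonomous equation $U''+fU^n=C$ and belongs to the class studied in [8]. What is new is that the list is complete. The proof occupies Sections 3 and 4 and uses three tools.

### 2.1 Branches

The Puiseux series in $1/u$ over $K$ form an algebraically closed field. For such a series $y$, let $\deg y$ be its largest exponent, $[y]_e$ the coefficient of $u^e$, and $[y]_+$ its part with exponents $\ge0$. For polynomials we also write $G_l=[G]_l$, and so on. The following lemma is of the type used in [5,6].

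**Lemma 1.** *A reduction can be written $P=\prod_{j=1}^N(v-v_j)$ with $N\ge1$. The series $v_j$, called its branches, are distinct solutions of*
$$v_t+vv_u+Gv+F=I. \tag{7}$$
*Their power sums $T_k=\sum_jv_j^k$ lie in $K[u]$, and $\lambda=-NG-\partial_uT_1$.*

*Proof.* Let $\theta v^N$ be the leading term of $P$ in $v$. Then $\lambda=\lambda_1v+\lambda_0$ with $\lambda_0,\lambda_1\in K[u]$, and $\theta_u=\lambda_1\theta$. Comparing degrees gives $\theta\in K$, so we may take $\theta=1$, and $N\ge1$.

The roots are simple because $P$ is irreducible. Differentiating $P(t,u,v_j)=0$ in $t$ and $u$ and using $DP=\lambda P$ gives (7). Finally, (7) implies $D(v-v_j)=-(G+\partial_uv_j)(v-v_j)$. ∎

### 2.2 Weights

Put $d=\max\{m+1,(n+1)/2\}$, so that $d>1$. We consider polynomials in $I,\dot I,\ddot I,\dots$ with constant coefficients, and give $I^{(l)}$ the *weight* $2d-1+l(d-1)$. Then:

- only constants have weight less than $2d-1$;
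- the only nonconstant monomials of weight at most $3d-2$ are $I$ and $\dot I$;
- the only nonlinear monomial of weight at most $4d-2$ is $I^2$;
- monomials of degree three or more have weight at least $6d-3$.

The symbol $L_k$ denotes any such polynomial of total degree at most $k$. It may change from line to line.

### 2.3 Exponential polynomials

**Lemma 2.** *If $I$ satisfies a nontrivial equation $L_1=0$, then it satisfies no equation $I^k=L_{k-1}$.*

*Proof.* The function $I$ is a finite combination of monomials $t^je^{\mu t}$. Order $\mathbb C$ lexicographically by real and imaginary parts, and order the monomials first by $\mu$ and then by $j$. After reversing the order of $\mathbb C$ if necessary, the leading monomial $\mathfrak m$ of the nonconstant function $I$ exceeds $1$. Differentiation does not raise leading monomials. Hence $\mathfrak m^k$ occurs in $I^k$ but not in $L_{k-1}$. ∎

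## 3. Equations with dominant damping

Let $n\le2m$, so that $d=m+1\ge2$. This range contains every nonlinear equation satisfying (2). Rescale $u$ so that $G=d\,u^{d-1}+\cdots$.

There are unique polynomials $Q,S,R$ with $Q(0)=0$ and
$$G=Q'+S,\qquad F=SQ+R,\qquad \deg S\le d-2,\quad \deg R\le d-1.$$
Indeed, with $Q=\int_0^u(G-S)\,du$, the coefficient $[SQ]_{d+l}$ is $S_l$ plus a polynomial in $S_{l+1},\dots,S_{d-2}$. So the $S_l$ are determined successively. Condition (2) says precisely that $S=-a$ and $R$ are constants.

In terms of $w=v+Q$, equation (7) reads
$$w_t+(w-Q)w_u+Sw+R=I. \tag{8}$$
If $\deg w=e>0$, all terms other than $(w-Q)w_u$ have degree less than $e+d-1$, which forces $\deg(w-Q)<d$. Thus every branch is either *bounded*, meaning $\deg w\le0$, or *slow*, meaning $\deg v<d$.

Suppose that all branches are bounded. Their symmetric functions in the variable $w$ are polynomials of degree at most $0$, so $P\in K[w]$. By irreducibility $P=w-\Omega(t)$, where $\dot\Omega+S\Omega+R=I$. If $S$ were nonconstant, then $\Omega$ and hence $I$ would be constant. So $S$ is constant, and then $R$ is constant too. This gives (2) and (4).

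It remains to study reductions with a slow branch.

### 3.1 The slow branch

A slow branch is a fixed point of the map
$$v\mapsto (I-F-v_t-vv_u)/G .$$
On series of degree less than $d$, this map strictly lowers the degree of differences. So the fixed point is unique, and it is the Laurent series obtained by iteration from $v=0$. In particular, at most one reduction has a slow branch.

The iteration preserves the property that $[v]_e$ has weight at most $d-e$. It gives
$$[v]_{1-d}=\frac Id+\cdots,\qquad [v]_{2-2d}=-\frac{\dot I}{d^2}+\cdots,\qquad [v]_{2-3d}=\frac{d-1}{d^3}I^2+\cdots,$$
where the dots denote the other monomials allowed by the weight. For $w_0=Q+v$, it follows that $[w_0^k]_e$ has weight at most $kd-e$, and that
$$[w_0^2]_{2-d}=-\frac{2\dot I}{d^2}+\cdots,\qquad [w_0^3]_{2-d}=\frac{3(2d-1)}{d^3}I^2+\cdots. \tag{9}$$

Let $w_1,\dots,w_M$, with $M\ge0$, be the bounded branches of $P$. Put $\Sigma_k=\sum_{j\ge1}w_j^k$ and $y_k=w_0^k-[w_0^k]_+$. Since $\Sigma_k+w_0^k$ is a polynomial and $\deg\Sigma_k\le0$, we have
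$$\Sigma_k=\pi_k(t)-y_k,\qquad \pi_k\in K,\quad\pi_0=M.$$
Multiplying (8) by $w_j^{k-1}$ and summing over $j\ge1$ gives
$$\tfrac1k(\partial_t-Q\partial_u)\Sigma_k+\tfrac1{k+1}\partial_u\Sigma_{k+1}+S\Sigma_k+(R-I)\Sigma_{k-1}=0.$$
The polynomial part of this identity is
$$\tfrac1k\dot\pi_k+S\pi_k+(R-I)\pi_{k-1}=Y_k,\qquad Y_k=\big[-\tfrac1kQ\,\partial_uy_k+Sy_k+Ry_{k-1}\big]_+ . \tag{10}$$
Here $\deg Y_k\le d-2$. For $0\le l\le d-2$, the coefficient $[Y_k]_l$ has weight at most $(k+1)d-1-l$. Up to terms of smaller weight,
$$[Y_k]_l=\frac{d-1-l}{k}\,[w_0^k]_{l+1-d}. \tag{11}$$

Take $k=1$ in (10). The constant term is
$$\dot\pi_1+S_0\pi_1=\Big(M+\frac{d-1}d\Big)I+\text{const}. \tag{12}$$
Hence $\pi_1$ is nonconstant, and in particular $M\ge1$. For $1\le l\le d-2$, the coefficient of $u^l$ shows that $S_l\pi_1$ is constant, so $S_l=0$. The coefficient of $u^{d-1}$ gives $MR_{d-1}=0$. We conclude that
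$$S\ \text{is constant},\qquad \deg R\le d-2. \tag{13}$$

### 3.2 Damping of degree at least two

Let $d\ge3$. By (9), (11) and (13), the coefficients of $u$ in (10) for $k=2,3,4$ are
$$R_1\pi_1=-\frac{d-2}{d^2}\dot I+c_1I+c_0, \tag{14}$$
$$R_1\pi_2=\frac{(d-2)(2d-1)}{d^3}I^2+L_1,\qquad R_1\pi_3=L_2, \tag{15}$$
with constants $c_0,c_1$. The last equation uses $5d-2<6d-3$. Since also $4d-1<6d-3$, the constant term for $k=3$ is
$$\tfrac13\dot\pi_3+S_0\pi_3+(R_0-I)\pi_2=L_2. \tag{16}$$

If $R_1=0$, then (14) is a linear differential equation for $I$, and (15) gives $I^2=L_1$. If $R_1\ne0$, then (12) and (14) give a linear equation of second order for $I$, and substituting (15) into (16) gives $I^3=L_2$.

Both cases contradict Lemma 2. So for $m\ge2$ no reduction has a slow branch.

### 3.3 Quadratic equations and finite-gap source terms

Let $d=2$. Then (13) is condition (2). After rescaling and translating $u$, and absorbing a constant into $I$, the equation becomes
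$$\Big[\frac d{dt}-a\Big]\big[\dot u+u^2\big]=I(t). \tag{17}$$
Choose $V$ with $\dot V-aV=I$, and put $c=e^{-at}(v+u^2-V)$. In the variables $t,u,c$ we have
$$D=\partial_t+(U-u^2)\partial_u,\qquad U=V+ce^{at}.$$

A reduction with a slow branch has degree two in $u$ at fixed $c$. By Lemma 1, its cofactor is $-2u+\lambda_0$ with $\lambda_0\in\mathbb C$. Multiplying $P$ by $e^{-\lambda_0t}$ makes $DP=-2uP$. Comparing powers of $u$ shows that this is equivalent to
$$P=Au^2-\dot Au+\tfrac12\ddot A-UA,\qquad \dddot A=4U\dot A+2\dot UA, \tag{18}$$
where $0\ne A\in K[c]$ and the dots act at fixed $c$. Conversely, any such $A$ gives a polynomial $P$ with an irreducible factor that depends on $u$. That factor is a reduction different from (4).

The equation for $A$ is the one satisfied by products of solutions of $\ddot\psi=U\psi$. The substitution
$$x=\int e^{at/2}dt,\qquad \psi=e^{-at/4}\phi(x),\qquad V=e^{at}q(x)+\frac{a^2}{16}$$
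gives $\phi''=(q+c)\phi$. Hence, for $\mathcal A=e^{at/2}A$, the equation in (18) becomes
$$\mathcal A'''=4(q+c)\mathcal A'+2q'\mathcal A. \tag{19}$$
The existence of a nonzero solution of (19) polynomial in $c$ is the Drach–Its–Matveev characterization of *finite-gap* potentials, including their degenerations [10]. We take it as the definition. The additional reduction therefore exists exactly when
$$I(t)=e^{3at/2}q'(x)-\frac{a^3}{16},\qquad q\ \text{finite-gap}. \tag{20}$$
This proves Theorem 1 for $n\le2m$.

These forcings also give regular solutions other than the kinks of [2]. For real $a$ and $q=-2\operatorname{sech}^2x$, the functions
$$u=e^{at/2}\frac{\phi'}{\phi}-\frac a4,\qquad \phi=e^{sx}(s-\tanh x)+\theta e^{-sx}(s+\tanh x),$$
with $s>1$ and $\theta\ge0$, solve (17) on the whole real line.

## 4. Equations with a strong restoring force

Let $n\ge2m+1$, so that $d=(n+1)/2$. Put $f=F_n$ and $g=[G]_{d-1}$. In (7), the term $vv_u$ dominates all others if $\deg v>d$, and $F$ dominates if $\deg v<d$. Hence every branch has the form
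$$v=bu^d+\cdots,\qquad db^2+gb+f=0.$$
For $e<d$, the coefficient of $u^{e+d-1}$ in (7) gives the recursion
$$\Lambda(e)[v]_e=I\delta_{e,1-d}-\partial_t[v]_{e+d-1}-\frac{e+d}2\sum_{\substack{e'+e''=e+d\\ e',e''<d}}[v]_{e'}[v]_{e''}-\sum_{l<d-1}G_l[v]_{e+d-1-l}-[F]_{e+d-1}, \tag{21}$$
where $\Lambda(e)=(e+d)b+g$.

### 4.1 The case $n>2m+1$

Here $g=0$, the two values of $b$ are opposite, and $\Lambda(e)\neq0$ for $e>-d$. In this subsection, dots at the end of a formula denote terms of lower degree in $u$. By (21),
$$\eta_j:=\partial_tv_j=\frac{\dot I}{[v_j]_d}\,u^{1-d}+\cdots.$$
The polynomial $\partial_tT_1=\sum\eta_j$ has no terms of nonnegative degree, so it vanishes. Consequently the two values of $b$ occur equally often. Also,
$$\tfrac12\partial_tT_2=\sum v_j\eta_j=N\dot I\,u+\cdots.$$

Let $\gamma=G_m$ and write $v_j^2=-2\int_0^uF\,du+\epsilon_j$. By (7), $\partial_u\epsilon_j=2(I-Gv_j-\eta_j)$. Hence
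$$\epsilon_j=-\frac{2\gamma[v_j]_d}{m+d+1}u^{m+d+1}+\cdots,\qquad v_j=\pm\Big(-2\int_0^uF\,du\Big)^{1/2}-\frac{\gamma\,u^{m+1}}{m+d+1}+\cdots.$$
Since the signs are balanced and $\sum\eta_j=0$, we obtain
$$T_1=-\frac{N\gamma\,u^{m+1}}{m+d+1}+\cdots,\qquad \tfrac13\partial_tT_3=\sum\epsilon_j\eta_j=-\frac{2N\gamma\dot I\,u^{m+2}}{m+d+1}+\cdots. \tag{22}$$

Multiply (7) by $v_j$, sum over $j$, and differentiate in $t$. This gives
$$\tfrac12\partial_t^2T_2+\tfrac13\partial_u\partial_tT_3+G\,\partial_tT_2-\dot I\,T_1=0.$$
If $m\ge1$, the coefficient of $u^{m+1}$ on the left is
$$N\gamma\dot I\;\frac{-2(m+2)+2(m+d+1)+1}{m+d+1}=\frac{nN\gamma\dot I}{m+d+1}\ne0.$$
So there is no reduction when $n>2m+1$ and $m\ge1$.

### 4.2 Constant damping and exponential source term

Let $G=\gamma$ be constant, possibly zero. By (22) and Lemma 1, $\lambda\in K$. Put
$$\beta=\frac\gamma{d+1},\qquad p=v+\beta u,\qquad W=\int_0^u(F-d\beta^2u-I)\,du,\qquad H=\tfrac12p^2+W,$$
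after translating $u$ so that $W$ has no term in $u^n$. Then
$$Du=p-\beta u,\qquad Dp=-W_u-d\beta p,\qquad DH=Z-2d\beta H,$$
where $Z=W_t+\beta(2dW-uW_u)$. The polynomial $Z$ has degree at most $n-1$ and vanishes at $u=0$.

Write $P=A+pB$ with $A,B\in K[u,H]$, and let
$$\mathcal D=\partial_t-\beta u\partial_u+(Z-2d\beta H)\partial_H-\lambda .$$
The equation $DP=\lambda P$ splits into
$$A_u+(\mathcal D-d\beta)B=0,\qquad \mathcal DA+2(H-W)B_u-W_uB=0. \tag{23}$$
Give $u^iH^j$ the grade $i+(n+1)j$. The operator $\mathcal D$ does not raise grades.

Suppose that $B\ne0$ has grade $s$, and let $\theta u^iH^j$ be its term of grade $s$ with the largest $i$. Then $2(H-W)B_u-W_uB$ contains the nonzero term
$$-f\Big(1+\frac{2i}{n+1}\Big)\theta\,u^{i+n}H^j$$
of grade $s+n$. By the first equation in (23), $A=\Psi+A_1$, where $\Psi\in K[H]$ and $A_1$ has grade at most $s+1<s+n$. Moreover, $\mathcal D\Psi$ has degree at most $n-1$ in $u$. So $\mathcal DA$ cannot cancel this term, a contradiction.

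Therefore $B=0$ and $A_u=0$. By irreducibility we may take $P=H-E(t)$, and then $Z=\dot E+2d\beta E$. Since $Z$ vanishes at $u=0$, it vanishes identically, and $E=ce^{-(n+1)\beta t}$.

The coefficient of $u$ in $Z$ gives $\dot W_1+n\beta W_1=0$, where $W_1=F(0)-I$ is nonconstant. Thus $\beta\neq0$ and $W_1=-Ce^{-n\beta t}$ with $C\ne0$. The remaining coefficients give $W_l=0$ for $2\le l\le n$. This is (5), with the reductions (6).

Conversely, $Z=0$ for (5), so (6) satisfies $DP=-(n+1)\beta P$. It is irreducible because $E-W$ is not a square. Indeed, $W_u$ has simple roots, so a square would need at least two distinct double roots. But every double root satisfies the linear equation $nCe^{-n\beta t}u+(n+1)E=0$.

### 4.3 The case $n=2m+1$

Now $d=m+1\ge2$ is an integer and $g=-d(b_1+b_2)\ne0$. Say that a branch has type $i$ if it starts with $b_iu^d$. For these branches
$$\Lambda_i(e)=b_i(e-\rho_i),\qquad \rho_1=d\kappa,\quad \rho_2=d/\kappa .$$
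Put $\ell_i=\Lambda_i(1-d)=b_i+g$. We use repeatedly that $[T_1]_e=0$ for $e<0$.

Suppose first that $\kappa\notin\mathbb Q$ or $\kappa=1$. Then (21) determines each branch from its leading coefficient, and $[v]_{1-d}=I/\ell_i+\text{const}$. There are at most two branches, and the sum of their values $1/\ell_i$ must vanish. This is impossible for one branch. It is also impossible for two, because $\ell_1+\ell_2=(2-1/d)g\ne0$.

Since $\kappa\neq-1$, the remaining nonexceptional values are rational with $-1<\kappa<0$. Then $\rho_2<-d<\rho_1<0$, and the recursion leaves the coefficient $\xi=[v]_{\rho_i}$ free. Give $\xi^{(l)}$ the weight $d-\rho_i+l(d-1)$. By induction in (21), $[v]_e$ is a polynomial in $I$, $\xi$ and their derivatives, with constant coefficients depending only on the type. The weights of its monomials lie in $d-e-\mathbb Z_{\ge0}$.

Let $N_i$ be the number of branches of type $i$. We examine three coefficients of $T_1$.

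**The exponent $1-d$.** If $\rho_1=1-d$, then (21) for type 1 reads $0=I+\text{const}$, so $N_1=0$. Then $[T_1]_{1-d}=N_2I/\ell_2+\text{const}$ cannot vanish. Hence $\rho_1\neq1-d$.

The coefficient $[v]_{1-d}$ is $I/\ell_i+\text{const}$, plus a constant multiple of $\xi$ if the type is 1 and $\rho_1>1-d$. In that case, $[T_1]_{\rho_1}=0$ shows that the sum of these $\xi$ is constant. Therefore
$$\frac{N_1}{\ell_1}+\frac{N_2}{\ell_2}=0. \tag{24}$$
Thus $N_1,N_2>0$. Since $\ell_2/b_1=\kappa(1-d-\rho_2)<0$, we need $\ell_1/b_1=1-d-\rho_1>0$, that is, $\kappa<-(d-1)/d$.

For $d=2$ the equation is then exceptional. So we may assume $d\ge3$, and we have
$$-d<\rho_1<1-d,\qquad -d-\tfrac32<\rho_2<-d .$$

Consider integer exponents $e\ge2-3d$, for which the weights are integers at most $4d-2$. For type 1, the weights of the $\xi^{(l)}$ are nonintegers greater than $2d-1$, so these variables do not occur in $[v]_e$. For type 2, their weights exceed $2d$. They can occur only as linear terms, and only if $\rho_2=-d-1$. In that case, $[T_1]_{-d-1}=0$ expresses the sum $\sigma$ of the $\xi$ of type 2 as an $L_1$ of weight at most $2d+1$.

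**The exponent $2-2d$.** We claim that $\dot I=c_1I+c_0$ with constants $c_0,c_1$. If $d=3$ and $\rho_2=-4$, this follows from (21) at $e=-4$ for a branch of type 2.

Otherwise $\Lambda_i(2-2d)\ne0$ for both types. If $\sigma$ occurs, then $d\ge4$, and $\sigma$ is affine in $I$ because $2d+1<3d-2$. Its derivative does not occur, since $\dot\xi$ has weight $3d$. So $[T_1]_{2-2d}$ is affine in $I$ and $\dot I$, and the coefficient of $\dot I$ is
$$-\sum_{i}\frac{N_i}{\ell_i\Lambda_i(2-2d)} .$$
This is nonzero by (24), because $\Lambda_1(2-2d)-\Lambda_2(2-2d)=(2-d)(b_1-b_2)\ne0$. The claim follows.

**The exponent $2-3d$.** Here (21) gives
$$0=[T_1]_{2-3d}=(d-1)\sum_i\frac{N_i}{\ell_i^2\Lambda_i(2-3d)}\;I^2+L_1 .$$
The coefficient of $I^2$ is nonzero by (24), because
$$\ell_1\Lambda_1(2-3d)-\ell_2\Lambda_2(2-3d)=-\frac{(2d-1)(d-2)}d\,g\,(b_1-b_2)\ne0 .$$
This contradicts Lemma 2 and completes the proof of Theorem 1. ∎

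### 4.4 Two exceptional examples

Neither exceptional range can be dropped from the hypothesis.

For the first range, let $\varphi(u)$ be any polynomial of degree $m\ge1$, and put $\chi=\nu\tanh\nu t$. Since $\dot\chi+\chi^2=\nu^2$, the equation
$$\ddot u+(2\varphi+u\varphi')\dot u+u\varphi^2-\varepsilon\varphi-\nu^2u=\varepsilon\chi(t),\qquad\varepsilon\nu\neq0,$$
factorizes as
$$\Big[\frac d{dt}+\varphi+\chi\Big]\big[\dot u+(\varphi-\chi)u-\varepsilon\big]=0 .$$
Here $\kappa=1/(m+1)$, and the second factorizing function is not constant. The unforced case $\varepsilon=0$ is the commutatively factorizable class of [11].

For the second range, consider
$$\ddot u-(2u+3)\dot u+2u+2u^2-40u^3=I,\qquad I=e^{3t},$$
for which $\kappa=-4/5$. The polynomials $r=v-u-5u^2$ and $s=v-u+4u^2$ satisfy $Dr=I+(2-8u)r$ and $Ds=I+(2+10u)s$. It follows that $P=rs^2-3Ius-I^2/4$ satisfies $DP=(12u+6)P$.

## 5. The sinusoidally driven van der Pol oscillator

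We say that a solution has *closed form* if it lies in the last field of a tower of differential subfields of $K$,
$$k_0=\mathbb C(I,\dot I,\dots)\subset k_1\subset\dots\subset k_r,$$
in which each step has transcendence degree at most one. This allows algebraic operations, quadratures, exponentials, and solutions of any first-order algebraic differential equation. It therefore includes elliptic functions, solutions of Abel equations and, through Riccati equations, the Airy, Bessel and hypergeometric functions used in [2].

The next step is the standard irreducibility argument of Nishioka [12]; see also [13].

**Corollary.** *If (1) is nonexceptional and belongs to neither case of Theorem 1, then every closed-form solution is algebraic over $k_0$.*

*Proof.* Otherwise, take the largest $i$ for which $u$ is transcendental over $k_i$. The polynomial relations between $u$ and $\dot u$ over the algebraic closure of $k_i$ are then the multiples of one irreducible $P$, which remains irreducible over $K$. Since $DP$ is also a relation, $P$ is a reduction. This contradicts Theorem 1. ∎

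For the van der Pol oscillator, the algebraic solutions can be determined as well.

**Theorem 2.** *Let $\mu,\Gamma$ be real and nonzero, and let $\omega>0$. The equation*
$$\ddot u+\mu(u^2-1)\dot u+u=\Gamma\sin\omega t \tag{25}$$
*has a closed-form solution if and only if $\omega=3$ and $\Gamma=\pm2\mu$. These solutions are the subharmonics $u=2\cos(t+\theta)$ with $e^{3i\theta}=-\Gamma/(2\mu)$.*

*Proof.* Here $(m,n)=(2,1)$ and (2) fails. By the Corollary, a closed-form solution $u$ is algebraic over $\mathbb C(z)$, where $z=e^{i\omega t}$. Its $N$ conjugates all solve (25). The sums $\operatorname{Tr}u$ and $\operatorname{Tr}u^2$ over the conjugates are rational in $z$.

If a conjugate is unbounded at a finite time $t_1$, then $\ddot u$ and $\mu u^2\dot u$ must balance. This gives
$$u^2\sim\frac3{2\mu(t-t_1)}. \tag{26}$$
At $z=\infty$, the term $\mu u^2\dot u$ must balance the forcing, so $u$ has the order of $z^{1/3}$. Likewise it has the order of $z^{-1/3}$ at $z=0$. All these orders are weaker than a simple pole. Hence $\operatorname{Tr}u$ has no poles and is constant.

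Put $\zeta=z^{1/3}$ and $\nu=i\omega/3$, and expand $u=\sum_{e\le1}u_e\zeta^e$ at infinity. The coefficient of $\zeta^e$ on the left of (25) is
$$\mu\nu e\big(\tfrac13(u^3)_e-u_e\big)+(\nu^2e^2+1)u_e .$$
For $e<3$ and $e\ne0$, the resulting equation determines $u_{e-2}$ from the earlier coefficients. Successively we find
$$u=u_1\zeta+u_{-1}\zeta^{-1}+u_{-2}\zeta^{-2}+u_{-3}\zeta^{-3}+\cdots. \tag{27}$$
With $\tau=(\nu^2+1)/(\mu\nu)$, the equations for $e=3,1,-1$ give
$$\mu\nu u_1^3=\frac{\Gamma}{2i},\qquad u_1u_{-1}=1-\tau,\qquad u_1^3u_{-3}=2\tau(1-\tau).$$
Thus $u_{-3}$ is the same for all conjugates. It must vanish, because $\operatorname{Tr}u$ is constant. As $\tau$ is purely imaginary, we get $\tau=0$, that is, $\omega=3$.

Now $\operatorname{Tr}u^2$ is $O(|z|^{2/3})$ at infinity. It is therefore finite there, with value $2Nu_1u_{-1}=2N$. The same computation gives the value $2N$ at $z=0$. Hence the rational differential
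$$(\operatorname{Tr}u^2-2N)\,\frac{dz}{i\omega z}$$
is regular at $0$ and $\infty$. By (26), its residue at any other point is $3/(2\mu)$ times the number of conjugates unbounded there. The residues sum to zero, so no conjugate is unbounded at a finite time.

Integrating (25) once shows that $\dot u$ also has a finite limit at every finite time. By Cauchy's existence and uniqueness theorem, all conjugates are holomorphic there. So $u$ is a Laurent polynomial in a root of $z$, with exponents of $z$ in $[-\frac13,\frac13]$. By (27),
$$u=u_1\zeta+(u_1\zeta)^{-1}=2\cos(t+\theta)$$
for some $\theta\in\mathbb C$. For this function, the left side of (25) equals $-2\mu\sin(3t+3\theta)$. This gives the stated conditions and also their sufficiency. ∎

## 6. Conclusion

For nonexceptional polynomial Liénard equations with nonconstant forcing, the choice of a constant second factorizing function in [2] loses no factorizations. Allowing first-order equations of any degree adds only the finite-gap forcings (20) and the oscillators (5). For all other nonexceptional equations, a closed-form solution must be algebraic in the forcing and its derivatives. For the driven van der Pol oscillator, this leaves only the elementary subharmonic.

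We have not classified the reductions of the exceptional equations. Section 4.4 shows that further families occur there, including factorizations with a nonconstant second factorizing function in every degree $m\ge1$.
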